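\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\L{{\cal L}}
\def\cH{{\cal H}}
\def\trdeg{\mathop{\rm trdeg}}

\title{Recovering the Lax pair from the Lagrangian\\ in the non-linear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the solutions of the non-linear $\sigma$-model that have, at every point, the same Lagrangian as a given generic solution. The dimension and the Riemannian target are arbitrary, and no form is assumed for the relation between the solutions. Above two dimensions only isometries of the target occur. In two dimensions the only further possibility is the transformation defined by the Lax pair, acting on the symmetric factors of the target. For axially symmetric fields the same argument yields the Lax pair with a point dependent spectral parameter.
\end{abstract}

\section{Introduction}

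In two space-time dimensions, each solution of the $\sigma$-model with a symmetric target belongs to a one-parameter family of solutions. The family is found by integrating the Lax pair, and it generates the non-local charges of the model \cite{Po,ZM,EF}. This transformation is called the dual symmetry or the master symmetry \cite{KLM}. All members of the family have the same Lagrangian at every point.

Garc\'{\i}a and Trinchero \cite{GT} started from this last property. For a group valued field they looked for $g'=UgV^{-1}$ with
\begin{equation}
\partial_\mu g'=U\,\Lambda_\mu{}^\nu\,\partial_\nu g\,V^{-1},
\label{ansatz}
\end{equation}
where $\Lambda(x)$ is a Lorentz matrix. They took $\Lambda$ constant, chose one solution of the first order conditions, and reached the Lax pair by iteration. Their choice fails in $2+1$ dimensions. They left open whether some other choice works there, if only for axially symmetric fields and a point dependent $\Lambda$.

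Other work in this direction also fixes the form of the answer in advance. Eschenburg and Tribuzy \cite{ET} rotate the differential of a map from a K\"ahler manifold to a symmetric space by means of the complex structure, and show that a family results exactly for pluriharmonic maps. Alvarez \cite{Al} assumes $\partial_\pm\phi'=\pm T\partial_\pm\phi$ with $T$ orthogonal, and finds that torsion-free targets must be locally symmetric. Marvan's non-existence theorem for zero-curvature representations above two dimensions \cite{Mar} concerns connections that are local functions of the fields. The unrestricted question, how many solutions have a prescribed Lagrangian, was studied by Bryant \cite{Br}. He answered it for minimal graphs, and for harmonic maps of constant density from spaces of constant curvature into spheres.

Here we answer that question for the generic solution of every Riemannian $\sigma$-model on Minkowski space. The second solution is arbitrary, so the result applies to every transformation that preserves the Lagrangian, however non-local it may be. It settles both questions of \cite{GT}. It also shows that the form (\ref{ansatz}), the constancy of $\Lambda$ and the symmetry of the target are all consequences of the invariance of the Lagrangian. The transformations that appear are known. The new statement is that there are no others.

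The proof iterates the Bochner formula \cite{ES} to read scalar products of derivatives of the field from a single function, somewhat as in Calabi's rigidity theorem \cite{Ca}. A count of transcendence degrees turns these data into a holomorphic function on the set of complex null directions. That set is connected above two dimensions, and consists of two points in two dimensions. This difference is the origin of the spectral parameter.

\section{Recovering the Lax pair}

We begin with notation and with the known transformations. All maps are smooth. Let $M$ be a convex open subset of $d$-dimensional Minkowski space, $d\ge2$, with a base point $x_*$. Put $x^\pm=x^0\pm x^1$ and $\partial_\pm=\frac12(\partial_0\pm\partial_1)$. A {\em model} is a pair $(N,\rho)$, where $N$ is a Riemannian manifold of dimension $n$ and curvature $R$, and $\rho$ is a positive function on $M$. For $\phi:M\to N$ the action is
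$$
S=\int {\rm d}^dx\;\rho\,\L(\phi),\qquad
\L(\phi)=\langle\partial_\mu\phi,\partial^\mu\phi\rangle .
$$
We call $\L$ the Lagrangian. With $w={\rm d}\log\rho$ the field equation is
\begin{equation}
\nabla^\mu\partial_\mu\phi+w^\mu\partial_\mu\phi=0 .
\label{eom}
\end{equation}
The ordinary model has $\rho=1$. The axially symmetric sector in $2+1$ dimensions has $d=2$ and $\rho=x^1$, the radial coordinate. For $d=2$, Eq.(\ref{eom}) reads
\begin{equation}
2\nabla_-\partial_+\phi+w_+\partial_-\phi+w_-\partial_+\phi=0 .
\label{eom2}
\end{equation}

Let $d=2$ and let $N$ be a symmetric space. Lift $\phi$ to a map $f$ into the isometry group, and split $f^{-1}{\rm d}f=B+Q$ according to the Cartan decomposition, with $B$ in the isotropy algebra. The Lax pair is
\begin{equation}
f_\lambda^{-1}\partial_\pm f_\lambda=B_\pm+e^{\pm\lambda}Q_\pm ,
\qquad f_\lambda(x_*)=f(x_*).
\label{lax}
\end{equation}
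Its compatibility condition is $\nabla_+(e^{-\lambda}\partial_-\phi)=\nabla_-(e^{\lambda}\partial_+\phi)$. By Eq.(\ref{eom2}) this holds if
\begin{equation}
2\partial_\pm\lambda=\pm(e^{\pm2\lambda}-1)\,w_\pm .
\label{lam}
\end{equation}
For constant $\rho$ this makes $\lambda$ constant. For variable $\rho$ it is the equation of the variable spectral parameter of \cite{BZ,Mai}. The projection $\phi^\lambda$ of $f_\lambda$ solves Eq.(\ref{eom2}) with $w_\pm$ replaced by $e^{\pm2\lambda}w_\pm$. Since $f$ and $f_\lambda$ have the same connection $B$, we have $\partial_\pm\phi^\lambda=e^{\pm\lambda}O\,\partial_\pm\phi$ for a parallel field of linear isometries $O$, with $O(x_*)=1$. Hence $\L(\phi^\lambda)=\L(\phi)$. For a group valued field, the choices $f=(g,1)$ and $f_\lambda=(Ug,V)$ give $g^\lambda=UgV^{-1}$ and
\begin{equation}
U^{-1}\partial_\pm U=\tfrac12(1-e^{\pm\lambda})\,g\,\partial_\pm g^{-1},\qquad
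V^{-1}\partial_\pm V=\tfrac12(1-e^{\pm\lambda})\,g^{-1}\partial_\pm g .
\label{laxg}
\end{equation}
For constant $\lambda$ this is the pair built in \cite{GT}.

We now define generic solutions. Fix two models $(N,\rho)$ and $(N',\rho')$ on $M$, which may coincide. Primes will refer to the second one. Let $\cH_s$ be the space of symmetric traceless space-time tensors of rank $s$, and $h_s$ its dimension. For a solution $\phi$ put
$$
D=\nabla-\tfrac12 w,\qquad X_s=D^{s-1}{\rm d}\phi ,
$$
and let $H_s\in\cH_s\otimes T_\phi N$ be the symmetric traceless part of $X_s$. The $H_s$ are the derivatives that the field equation leaves free. Components are taken in rational bases of $\cH_s$ and in orthonormal bases of the tangent spaces of the targets.

For $x\in M$ and $p'\in N'$, let $K_0$ be the subfield of $\mathbb R$ generated by the components of $\partial^jw(x)$, $\partial^jw'(x)$, $\nabla^jR(\phi(x))$ and $\nabla^jR'(p')$, for all $j\ge0$. The number of independent algebraic relations among $H_1(x),\dots,H_s(x)$ is
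$$
\delta_s=n(h_1+\dots+h_s)-\trdeg\big(K_0(H_1,\dots,H_s)/K_0\big).
$$
We call $\phi$ {\em generic} if the sequence $\delta_s$ is bounded for each $x$ and $p'$. Adjoining $m$ numbers to $K_0$ changes $\delta_s$ by at most $m$. So the definition does not depend on the bases, and for symmetric targets and constant weights one may take $K_0=\mathbb Q$. The Appendix proves that on any bounded $M$ the generic solutions contain a dense $G_\delta$ subset of the space of all solutions, in the $C^\infty$ topology.

\medskip
\noindent{\bf Theorem.} {\em Let $\phi$ be a generic solution of $(N,\rho)$ and $\phi'$ any solution of $(N',\rho')$, where $n'\le n$. Suppose that $\L(\phi')=\L(\phi)$ on $M$. Then $n'=n$, and there is a parallel field of isometries $O(x):T_{\phi(x)}N\to T_{\phi'(x)}N'$, with $O^*\nabla^jR'=\nabla^jR$ for all $j\ge0$, such that:
\begin{itemize}
\item[\rm(I)] If $d\ge3$, then $w'=w$ and ${\rm d}\phi'=O\,{\rm d}\phi$.
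\item[\rm(II)] If $d=2$ and $\rho$ is constant, then $\rho'$ is constant and
\begin{equation}
\partial_\pm\phi'=O\,A^{\pm1}\partial_\pm\phi ,
\label{main}
\end{equation}
where $A$ is parallel, symmetric and positive. For all $j\ge0$, $A$ commutes with the operators $(\nabla^jR)(\dots;a,b)$, and $\nabla_v\nabla^jR=0$ for $v$ in the image of $A-1$.
\item[\rm(III)] If $d=2$ and $\rho$ is not constant, then either the conclusion of {\rm(I)} holds, or Eq.(\ref{main}) holds with a scalar $A=e^{\lambda(x)}$. In the latter case $\nabla^jR=0$ along $\phi$ for all $j\ge1$, and there are functions $\alpha(x^+)$, $\beta(x^-)$ with
\begin{equation}
\rho=\alpha+\beta,\qquad e^{2\lambda}=-\beta/\alpha,\qquad
\rho'={\rm const}\cdot\rho/|\alpha\beta| .
\label{axial}
\end{equation}
\end{itemize}}

\noindent{\bf Corollary.} {\em Suppose also that $N$ and $N'$ are real analytic, complete and simply connected. Then there is an isometry $F:N\to N'$ with the following property. In case {\rm(I)}, $\phi'=F\circ\phi$. In case {\rm(II)}, $N$ is a Riemannian product $N_0\times N_1\times\dots\times N_m$, with $N_1,\dots,N_m$ symmetric, and
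$$
\phi'=F\circ(\phi_0,\phi_1^{\lambda_1},\dots,\phi_m^{\lambda_m})
$$
for constants $\lambda_i$. Here $N_0$ may be a point and $m$ may be zero. In case {\rm(III)}, either $\phi'=F\circ\phi$, or $N$ is symmetric and $\phi'=F\circ\phi^\lambda$ with $\lambda$ as in Eq.(\ref{axial}).}

\medskip
All these transformations do preserve $\L$, so the list is exact. The rest of this section contains the proof.

\medskip
\noindent{\em Derivatives of the Lagrangian.}
Write $\nabla^j\phi=\nabla^{j-1}{\rm d}\phi$ and $\Box=\nabla^\mu\nabla_\mu$. Let $[s]$ denote any tensor obtained by products, contractions and rational linear combinations from the two metrics, the $\partial^jw$, the $\nabla^jR$ at $\phi$, and $\nabla^1\phi,\dots,\nabla^s\phi$.

Exchanging two adjacent derivatives in $\nabla^{s+2}\phi$ gives either zero or a term $\nabla^a\big(R({\rm d}\phi,{\rm d}\phi)\nabla^b\phi\big)$ with $a+b=s$ and $b\ge1$. Such a term is $[s]$. We can thus move a contracted pair of derivatives next to $\phi$ and use Eq.(\ref{eom}). This gives
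\begin{equation}
\nabla^s\phi=H_s+[s-1],\qquad
\Box\nabla^s\phi=-w^\mu\nabla_\mu\nabla^s\phi+[s].
\label{ord}
\end{equation}
The Leibniz rule then gives $\nabla[s]=[s+1]$ and also $\Box[s]=[s+1]$. Since $X_s=\nabla^s\phi+[s-1]$, the second equation in (\ref{ord}) holds for $X_s$ too. Writing $(\ ,\ )$ for contraction of all indices, we get
$$
\tfrac12\Box(X_l,X_l)=(\nabla X_l,\nabla X_l)-(X_l,w^\mu\nabla_\mu X_l)+[l]
=(X_{l+1},X_{l+1})+[l].
$$
Now $X_l-H_l=[l-1]$ is orthogonal to $H_l$. Starting from $\L=(X_1,X_1)$, induction yields
\begin{equation}
(\tfrac12\Box)^{l-1}\L=(H_l,H_l)+[l-1].
\label{boch}
\end{equation}

Let $C$ be the cone of complex null vectors. An element $q\in\cH_s$ is determined by the function $q(k)=q(k,\dots,k)$ on $C$, and $\bigoplus_s\cH_s$ is the ring of real polynomials modulo $k\cdot k$. The product in this ring is the symmetric traceless part of the tensor product. For $l<s$ and rational $q\in\cH_{s-l}$, apply $q^{\mu\dots\nu}\partial_\mu\cdots\partial_\nu$ to Eq.(\ref{boch}). The right side becomes $2(qH_l,H_s)+[s-1]$.

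Fix a point $x$, take $p'=\phi'(x)$, and set
$$
E=T_{\phi(x)}N,\qquad K_s=K_0(H_1,H_1',\dots,H_s,H_s').
$$
By Eq.(\ref{ord}), any $[s]$ formed from $\phi$ or from $\phi'$ has components in $K_s$. Since the two Lagrangians agree,
\begin{align}
(H_s,H_s)-(H'_s,H'_s)&\in K_{s-1},\label{quad}\\
(qH_l,H_s)-(qH'_l,H'_s)&\in K_{s-1}
\qquad(l<s,\ q\in\cH_{s-l}\mbox{ rational}).\label{lin}
\end{align}

\medskip
\noindent{\em Solving these relations.}
For each non-zero $k\in C$, the vectors $H_l(k)$, $l\ge1$, span $E\otimes\mathbb C$. Otherwise some $v\ne0$ would satisfy $\langle v,H_l(k)\rangle=0$ for all $l$. This is one non-trivial linear relation over $K_0(k,v)$ for each $l$. It gives $\delta_s\ge s-d-n$, contrary to genericity.

The $n\times n$ minors of $(H_1(k),H_2(k),\dots)$ therefore have no common zero on $C\setminus\{0\}$. By Hilbert's basis theorem and the Nullstellensatz, finitely many of them generate an ideal that contains $\cH_s$ for all large $s$. By Cramer's rule, a minor times a vector of $E$ is a polynomial combination of the columns of that minor. It follows that
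\begin{equation}
\mbox{the products $qH_l$ with $l<s$ span $\cH_s\otimes E$ for all large $s$.}
\label{span}
\end{equation}
The pairing on $\cH_s\otimes E$ is non-degenerate. For large $s$ we can therefore solve Eq.(\ref{lin}) for $H_s$:
\begin{equation}
H_s=S_sH'_s+c_s ,
\label{aff}
\end{equation}
where the linear map $S_s$ and the tensor $c_s$ have entries in $K_{s-1}$. In particular $K_s=K_{s-1}(H'_s)$.

Consider the integers $\tau_s=\trdeg(K_s/K_0)-n(h_1+\dots+h_s)$. They satisfy $\tau_s\ge-\delta_s$, so they are bounded below. For large $s$ they also satisfy
$$
\tau_s-\tau_{s-1}=\trdeg(K_s/K_{s-1})-nh_s\le(n'-n)h_s\le0 .
$$
Hence they are eventually constant. This forces $n'=n$. It also forces the components of $H'_s$ to be algebraically independent over $K_{s-1}$ for all large $s$, although nothing was assumed about $\phi'$.

Substitute Eq.(\ref{aff}) in Eqs.(\ref{quad}) and (\ref{lin}). We obtain polynomial equations for $H_s'$ with coefficients in $K_{s-1}$, and by independence they hold identically. The quadratic part of the first says that $S_s$ preserves the pairing. So $S_s$ is invertible, and its inverse $T_s$ is its adjoint. The linear part of the second then says
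\begin{equation}
T_s(qH_l)=qH'_l\qquad(l<s,\ q\in\cH_{s-l}).
\label{T}
\end{equation}
As $S_s$ is invertible, we also have
\begin{equation}
\mbox{the components of $H_s$ are algebraically independent over $K_{s-1}$}
\label{ind}
\end{equation}
for all large $s$.

By (\ref{span}) and (\ref{T}), $T_{s+j}(qY)=q\,T_sY$ for large $s$, all $q\in\cH_j$ and all $Y\in\cH_s\otimes E$. If $q$ and $r$ have large degrees $s$ and $j$, and $v\in E$, this gives
$$
r\,T_s(qv)=T_{s+j}(qrv)=q\,T_j(rv).
$$
So for each non-zero $k\in C$ there is one linear map $O(k)$, independent of $q$ and $s$, with $T_s(qv)(k)=q(k)\,O(k)v$. Choosing $q(k)\ne0$ in Eq.(\ref{T}), we find
\begin{equation}
H'_l(k)=O(k)H_l(k)\qquad\mbox{for every }l\ge1 .
\label{Ok}
\end{equation}

Locally $O(k)$ is a quotient of homogeneous polynomials of equal degree, with non-zero denominator. It is therefore a holomorphic function on the projective quadric $k\cdot k=0$. For $d\ge3$ this quadric is a compact connected complex manifold, so $O(k)=O$ is constant. Then $T_s=1\otimes O$, and $O$ is real and orthogonal because $T_s$ is.

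For $d=2$ the quadric consists of two points, and we get two real maps $O_\pm=O(\partial_\pm)$. The space $\cH_s$ has the basis $({\rm d}x^\pm)^s$, and $T_s$ sends $({\rm d}x^\pm)^sv$ to $({\rm d}x^\pm)^sO_\pm v$. The two basis elements are null and have non-zero pairing with each other. Since $T_s$ preserves the pairing,
\begin{equation}
O_+^TO_-=1 .
\label{pm}
\end{equation}

\medskip
\noindent{\em Dependence on the point.}
Now let $x$ vary, and let $k\neq0$ be a constant real null vector. The $H_l(k)$ span, so Eq.(\ref{Ok}) determines $O(k)$ as a smooth function of $x$. We have $H_{l+1}(k)=D_kH_l(k)$, and likewise for $\phi'$. Differentiating Eq.(\ref{Ok}) along $k$ and using the spanning property again, we obtain
\begin{equation}
\nabla_kO(k)=\tfrac12u(k)\,O(k),\qquad u=w'-w .
\label{transp}
\end{equation}

For $d\ge3$ the matrix $O^T\nabla_kO$ is antisymmetric, so $u(k)=0$. Real null vectors span space-time. Hence $u=0$, $\nabla O=0$, and Eq.(\ref{Ok}) with $l=1$ gives ${\rm d}\phi'=O\,{\rm d}\phi$. In this case we put $A=1$.

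For $d=2$, Eqs.(\ref{pm}) and (\ref{transp}) give $\nabla_\pm O_+=\pm\frac12u_\pm O_+$. Thus $|\det O_+|^{-1/n}O_+$ is parallel. The polar decomposition $O_+=OA$ then satisfies
\begin{equation}
O_\pm=OA^{\pm1},\qquad\nabla O=0,\qquad\nabla_\pm A=\pm\tfrac12u_\pm A ,
\label{polar}
\end{equation}
and $A$ is a positive function times a parallel field. In every dimension we have now reached Eq.(\ref{main}).

\medskip
\noindent{\em The curvature.}
We next use the integrability conditions of Eq.(\ref{main}), as is done for related equations in \cite{ET,Al}. Since we have only one pair of solutions, we must justify cancelling the velocities from these conditions. Let $\Theta$ be a tensor field built by products, contractions and rational linear combinations from $O$, $A^{\pm1}$, the metrics, and the tensors $\partial^jw$, $\partial^jw'$, $\nabla^jR$, $\nabla^jR'$. We claim:
\begin{itemize}
\item[(a)] if $\Theta(\partial_+\phi)=0$ on $M$, or $\Theta(\partial_-\phi)=0$ on $M$, then $\Theta=0$;
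\item[(b)] if $\Theta(\partial_+\phi,\partial_-\phi)=0$ on $M$, then $\Theta=0$.
\end{itemize}

Fix $x$ and adjoin the entries of $O(x)$ and $A(x)$ to $K_0$. The sequence $\delta_s$ stays bounded, so the proof of (\ref{ind}) applies to the enlarged fields. The components of $\nabla^j\Theta$ at $x$ lie in $K_j$.

For (a), apply $\nabla_\pm^{s-1}$. We find that the components of $\Theta(H_s(\partial_\pm))$ lie in $K_{s-1}$. By (\ref{ind}) this linear function of $H_s$ is identically zero, so $\Theta=0$.

For (b), apply $\nabla_+^{s-1}$. The linear function that must vanish identically is now
$$
\Theta\big(H_s(\partial_+,\dots,\partial_+),\partial_-\phi\big)
+\Theta\big(\partial_+\phi,H_s(\partial_+,\dots,\partial_+,\partial_-)\big).
$$
Its value on $({\rm d}x^+)^sv$ is $\Theta(v,\partial_-\phi)$. This is therefore zero for every $v$ and at every point, and (a) applies.

Put $\tilde R=O^*R'$. Since $O$ is parallel and $A$ is parallel up to a scalar,
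$$
\tilde R(A\partial_+\phi,A^{-1}\partial_-\phi)=R(\partial_+\phi,\partial_-\phi),\qquad
[A,R(\partial_+\phi,\partial_-\phi)]=0 .
$$
By (b), $\tilde R(Aa,A^{-1}b)=R(a,b)$ and $[A,R(a,b)]=0$ for all $a,b$. So $A$ commutes with every $\tilde R(a,b)$. The pair symmetry of $\tilde R$ then shows that $\tilde R(a,b)=0$ when $a$ and $b$ lie in different eigenspaces of $A$. Hence $\tilde R(Aa,A^{-1}b)=\tilde R(a,b)$, and $O^*R'=R$. Differentiating $[A,R]=0$ repeatedly and using (a) gives $[A,\nabla^jR]=0$.

Suppose that $O^*\nabla^jR'=\nabla^jR$. Differentiating along $\partial_\pm$ and using (a), we get
$$
(O^*\nabla^{j+1}R')(v,\dots)=(\nabla^{j+1}R)(A^{\mp1}v,\dots)
$$
for both signs. Thus $\nabla_v\nabla^jR=0$ for $v$ in the image of $A-A^{-1}$. As $A$ is positive, this is also the image of $A-1$. It follows that $O^*\nabla^{j+1}R'=\nabla^{j+1}R$. By induction all the curvature statements of the Theorem hold, and (I) is proved.

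\medskip
\noindent{\em The spectral parameter.}
Let $d=2$. From Eqs.(\ref{eom2}) and (\ref{polar}),
$$
2\nabla_-\partial_+\phi'=-O_+(w_+\partial_-\phi+w'_-\partial_+\phi).
$$
Comparison with the field equation of $\phi'$ gives $(w_+O_+-w'_+O_-)\partial_-\phi=0$. The same holds with the signs exchanged. By (a),
\begin{equation}
w'_\pm\,1=w_\pm A^{\pm2}.
\label{ww}
\end{equation}
If $w\equiv0$, then $w'\equiv0$ and $A$ is parallel. This proves (II).

Otherwise $A$ is scalar at some point, and therefore everywhere. Write $A=e^\lambda$. Eqs.(\ref{polar}) and (\ref{ww}) combine into Eq.(\ref{lam}). If $\lambda$ vanishes at one point, then it vanishes identically, by uniqueness for Eq.(\ref{lam}) along segments. In that case the conclusion of (I) holds. If $\lambda$ has no zero, define
$$
\alpha=\frac{\rho}{1-e^{2\lambda}},\qquad\beta=\frac{\rho}{1-e^{-2\lambda}} .
$$
Then $\alpha+\beta=\rho$ and $-\beta/\alpha=e^{2\lambda}$. Eq.(\ref{lam}) becomes $\partial_-\alpha=\partial_+\beta=0$, and Eq.(\ref{ww}) becomes $w'={\rm d}\log(\rho/|\alpha\beta|)$. As $A-1$ is invertible, $\nabla^jR=0$ along $\phi$ for $j\ge1$. This proves (III), and the Theorem.

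\medskip
\noindent{\em Analytic targets.}
The Corollary uses three standard facts about complete, simply connected, analytic Riemannian manifolds \cite[Chs.~II--IV, VI]{KN}. A linear isometry between tangent spaces that preserves all the $\nabla^jR$ is the differential of a global isometry. The holonomy algebra at a point is spanned by the operators $(\nabla^jR)(\dots;a,b)$ there. An orthogonal splitting of the tangent space that is invariant under holonomy comes from a Riemannian product.

The first fact gives an isometry $F$ with differential $O(x_*)$ at $\phi(x_*)$. By the other two, the eigenspaces of $A(x_*)$ are tangent to the factors of a product. On a factor with eigenvalue $e^{\lambda_i}\ne1$, all the $\nabla^jR$ with $j\ge1$ vanish at one point. By analyticity that factor is symmetric.

Along a segment from $x_*$, the equation $\nabla O=0$ and the formula for ${\rm d}\phi'$ in the Theorem form a system of ordinary differential equations for $(\phi',O)$. The map named in the Corollary, with its parallel isometry, solves the same system with the same initial values. It therefore equals $\phi'$.

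\section{Discussion and conclusions}

Let the target be a compact, simple, simply connected group $G$, and let $\rho=\rho'=1$. In two dimensions, the solutions with the same Lagrangian as a generic $g$ are exactly the fields $F(UgV^{-1})$. Here $F$ is an isometry of $G$, and $U,V$ solve Eq.(\ref{laxg}) with constant $\lambda$. So, up to isometries, the transformation of \cite{GT} is the only one with the invariance property that motivated it. For an irreducible target that is not symmetric, the Corollary leaves only isometries.

For $d\ge3$, Eq.(\ref{ansatz}) can relate a generic solution only to its isometric copies, whatever $U$, $V$ and $\Lambda(x)$ may be. For continuous transformations genericity can be removed. Suppose that $g\mapsto g'$ is continuous on an open subset of the space of solutions used in the Appendix, and preserves $\L$. Generic solutions are dense and the isometry group of $G$ is compact. Passing to a limit, we find that $g'$ is an isometric copy of $g$ for {\em every} $g$ in that subset.

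The axially symmetric proposal of \cite{GT} is decided by (III). If $\rho=\rho'=x^1$, then Eq.(\ref{ww}) forces $\lambda=0$. So for generic axially symmetric fields there is no non-trivial transformation that keeps the radial coordinate. If the weight may change, a point dependent boost does exist, and Eq.(\ref{axial}) fixes it up to a constant $z$:
$$
e^{2\lambda}=\frac{x^--z}{x^+-z},\qquad
\rho'\propto\frac{x^1}{(x^+-z)(x^--z)},
$$
in a region where $(x^+-z)(x^--z)>0$. The new weight is the radial coordinate that belongs to the null coordinates $-1/(x^\pm-z)$. We thus recover the linear system of Belinskii, Zakharov and Maison \cite{BZ,Mai} together with its known M\"obius symmetry \cite{JN,KS}.

Neither hypothesis of the Theorem can be omitted. A solution in $d\ge3$ that depends only on $x^0$ and $x^1$ keeps its two dimensional family, so some genericity is needed. For constant $\rho$, the map $(\phi,x^+)$ into $N\times\mathbb R$ is a solution with the same Lagrangian as $\phi$, so $n'\le n$ is needed. We have not classified the non-generic solutions. Nor does the Theorem concern symmetries that change $\L$ by a total derivative.

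\appendix
\section*{Appendix: Generic solutions}

Let $M$ be bounded and convex, with $\rho$ and $\rho'$ smooth and positive on $\bar M$. The set $\cal S$ of solutions that are smooth on $\bar M$ is closed in $C^\infty(\bar M,N)$, so it is a Baire space. We show, by Thom's transversality argument, that the generic solutions contain a dense $G_\delta$ subset of $\cal S$. Write $H_0=\phi$.

First, given $\phi\in\cal S$ and $s$, we construct a smooth family $\phi_t\in\cal S$, for $t$ near $0$ in some $\mathbb R^m$, with two properties: $\phi_0=\phi$, and $t\mapsto(H_0,\dots,H_s)(x)$ is a submersion for every $x$.

Trivialize $\phi^*TN$ and write nearby maps as $\exp_\phi\xi$. Eq.(\ref{eom}) becomes a semilinear system $\Box\xi=\Psi(x,\xi,\partial\xi)$, where $\Box$ is now the flat wave operator and $\Psi(x,0,0)=0$. Extend $\Psi$ smoothly to all of space-time, keeping this property.

Let $y\in\bar M$, and let $P$ be an $\mathbb R^n$-valued homogeneous polynomial of degree $j\le s$ in $x-y$, with $\Box P=0$. Solve the linearized system with compactly supported Cauchy data on the time slice through $y$, equal to those of $P$ near $y$. The solution is $P+O(|x-y|^{j+1})$. Indeed, a lowest Taylor term of the difference with degree at most $j$ would solve the flat wave equation with zero data. This variation leaves $H_0(y),\dots,H_{j-1}(y)$ fixed, and changes $H_j(y)$ by the arbitrary symmetric traceless tensor $\partial^jP$.

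Finitely many such solutions therefore span all variations of $(H_0,\dots,H_s)$ at $y$, and hence near $y$. By compactness, finitely many solutions $\xi_1,\dots,\xi_m$ do so at every point of $\bar M$. By finite speed of propagation, they all have compactly supported data on one fixed slice. For small $t$, the non-linear system with the data of $\sum t_i\xi_i$ has a solution on a time slab containing $\bar M$, and this solution is smooth in $(x,t)$. It gives the required family.

Now cover $N$ and $N'$ by countably many open sets with smooth orthonormal frames, and put $c=d+n'+1$. Suppose that $\delta_s\ge c$ at some $(x,p')$, in these frames. Choose a transcendence basis $\zeta$ over $K_0$ among the components of $H_1,\dots,H_s$, and choose $c$ other components $y_1,\dots,y_c$. Clear denominators in the minimal polynomial of $y_i$ over $K_0(\zeta)$. We obtain a polynomial $f_i$ with integer coefficients in $y_i$, $\zeta$ and finitely many generators of $K_0$, such that
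$$
f_i=0,\qquad\partial f_i/\partial y_i\ne0\qquad(i=1,\dots,c).
$$
The generators of $K_0$ are smooth functions of $(x,p',H_0)$. So these conditions define a submanifold $Z$ of codimension $c$ in the space of all $(x,p',H_0,\dots,H_s)$. Only countably many such $Z$ can arise, and each is a countable union of compact sets.

Say that a solution meets a subset of $Z$ if $(x,p',H_0(x),\dots,H_s(x))$ lies in it for some $x$ and $p'$. The solutions that meet a given compact subset form a closed subset of $\cal S$. This closed set has empty interior. Indeed, for the family constructed above, the points $(t,x,p')$ that are mapped into $Z$ form a manifold of dimension $m+d+n'-c=m-1$. Its projection to $\mathbb R^m$ has measure zero, so $\phi_t$ avoids $Z$ for some arbitrarily small $t$.

By Baire's theorem, the solutions that avoid every $Z$ form a dense $G_\delta$ subset of $\cal S$. They satisfy $\delta_s\le d+n'$ for all $s$, $x$ and $p'$, and are therefore generic.

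\end{document}
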